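\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\def\Br{{\rm Br}}
\def\NS{{\rm NS}}
\def\Gal{{\rm Gal}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Lie{{\rm Lie}}
\def\H{{\rm H}}
\def\V{{\rm V}}
\def\Fr{{\rm Fr}}
\def\cris{{\rm cris}}
\def\s{{\rm s}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\VV{{\mathbb V}}
\def\Ga{\Gamma}
\def\sE{{\cal E}}
\def\sN{{\cal N}}
\def\g{{\mathfrak g}}
\def\Ql{\overline{\Q}_\ell}
\def\Qp{\overline{\Q}_p}

\title{The $p$-primary torsion of the Brauer group of a product over separable field extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $X$ and $Y$ be smooth projective varieties over a finitely generated field $k$ of characteristic $p>0$. Skorobogatov proved that $\Br(X\times Y)$ has finite exponent modulo the classes coming from $X$ and $Y$. We determine the $p$-primary part of this quotient, up to a group of finite exponent, over every separable extension of $k$. This gives a necessary and sufficient condition for a single power of $p$ to work over all such extensions, including the separable closure and the completions of $k$. The condition holds when the simple factors of the Albanese varieties degenerate and are not of Albert type IV. The main step is a formula, in terms of $\ell$-adic cohomology, for the $p$-corank of the Brauer group of an arbitrary smooth projective variety over the separable closure of $k$.
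\end{abstract}

\section*{Introduction}

Throughout, $k$ is a finitely generated field of characteristic $p>0$, with separable and algebraic closures $k^\s\subset\bar k$ and Galois group $\Ga=\Gal(k^\s/k)$. For an abelian group $D$ we write $D\{p\}$ for its $p$-primary subgroup, $T_pD=\varprojlim D[p^n]$ and $\V_pD=T_pD\otimes\Q$. We say that a $p$-group {\em has corank $r$} if it is the direct sum of $(\Q_p/\Z_p)^r$ and a group of finite exponent.

Let $X$ and $Y$ be smooth, projective, geometrically integral varieties over $k$. For a field extension $L/k$ put
$$Q(L)={\rm Coker}\big[\Br(X_L)\oplus\Br(Y_L)\to\Br(X_L\times_LY_L)\big].$$
Skorobogatov \cite[Thm.~A]{Sk} proved that $Q(k)$ has finite exponent. The prime-to-$p$ part goes back to Skorobogatov and Zarhin \cite{SZ}, and the $p$-primary part builds on D'Addezio's work on abelian varieties \cite{DA24}. Li and Qin \cite[Thm.~1.1]{LQ} then showed, for any smooth projective $Z$, that $\Br(Z_{k^\s})^\Ga\{p\}$ has finite exponent if and only if the Tate conjecture for divisors holds for $Z$. At the other extreme, the corank of $\Br(Z_{\bar k})\{p\}$ is known by Illusie \cite{Ill}, see \cite[Thm.~A.1]{Sk}. For abelian varieties the remaining summand of finite exponent is studied in \cite{GSY}.

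These results concern a finitely generated field or an algebraically closed one. They do not say what happens over $k^\s$, or whether the exponent of $Q(L)\{p\}$ stays bounded as $L$ runs through the finite separable extensions of $k$. We answer both questions.

Fix a prime $\ell\neq p$ and an isomorphism $\iota\colon\Ql\cong\Qp$. A {\em constituent} is a Jordan--H\"older factor, and constituents are always counted with multiplicity. Let $V$ be a constituent of the $\Ga$-module $\H^j(Z_{k^\s},\Ql(i))$. Let $x$ be a closed point of a sufficiently small smooth model $U$ of $k$, with residue field of order $q_x$ and geometric Frobenius $\Fr_x$. The {\em slopes} of $V$ are the numbers $v_p(\iota\alpha)/v_p(q_x)$, where $\alpha$ runs through the eigenvalues of $\Fr_x$ on $V$. They do not depend on $x$ (Lemma \ref{comp}). The numbers $\iota\alpha$ of valuation $0$ are the {\em unit roots} of $V$ at $x$, and $u(V)$ denotes their number. We call $V$ {\em critical} if its smallest slope is $0$.

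For any extension $L/k$ let $\Ga_L\subset\Ga$ be the image of the absolute Galois group of $L$. Separable extensions are not assumed to be algebraic.

\medskip

\noindent{\bf Theorem A}
{\em Let $V_1,\ldots,V_m$ be the critical constituents of
$$\H^1(X_{k^\s},\Ql)\otimes\H^1(Y_{k^\s},\Ql)(1)$$
on which $\Ga$ acts with infinite image.

{\rm (i)} There is a unique semisimple $\Q_p$-representation $\rho$ of $\pi_1(U)$ on which the eigenvalues of each $\Fr_x$ are the unit roots of $V_1,\ldots,V_m$ at $x$. For every separable extension $L/k$ the group $Q(L)\{p\}$ has corank $\dim\rho^{\Ga_L}$. In particular, $Q(k^\s)\{p\}$ has corank $u(V_1)+\dots+u(V_m)$.

{\rm (ii)} If $m=0$, then one power of $p$ annihilates $Q(L)\{p\}$ for all separable extensions $L/k$. If $m>0$, then the exponent of $Q(L)\{p\}$ is unbounded already on the finite separable extensions.}

\medskip

In this notation, the $p$-primary part of Skorobogatov's theorem says that $\rho^\Ga=0$. For a large class of varieties $\rho$ itself vanishes.

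Say that an abelian variety over $k^\s$ {\em degenerates} if a model of it over a finite extension of $k$ has semistable reduction of positive toric rank at some discrete valuation. If this reduction can be taken to be purely toric, say that it {\em degenerates totally}. Let $A$ and $B$ be the Albanese varieties of $X$ and $Y$.

\medskip

\noindent{\bf Theorem B}
{\em Assume that every simple factor of $(A\times B)_{k^\s}$ degenerates, and that those of Albert type IV degenerate totally. The valuation may depend on the factor.

{\rm (i)} One power of $p$ annihilates $Q(L)\{p\}$ for all separable extensions $L/k$.

{\rm (ii)} One positive integer annihilates the whole of $Q(L)$ for all extensions $L/k$ contained in the maximal pro-$p$ extension of the maximal abelian extension of $k$.}

\medskip

Neither hypothesis can be dropped from (i), see Section \ref{ex}. Separability is also needed, since (i) fails over the perfect closure for the square of a non-isotrivial elliptic curve \cite[Cor.~6.7]{DA24}. Under the first hypothesis alone, the corank of $Q(k^\s)\{p\}$ is an explicit sum of binomial coefficients (Theorem \ref{deg}). Our method gives no explicit value for the exponent.

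Theorem A is deduced from a statement about arbitrary varieties, which does not assume the Tate conjecture.

\medskip

\noindent{\bf Theorem C}
{\em Let $Z$ be a smooth, projective, geometrically integral variety over $k$. Then $\Br(Z_{k^\s})\{p\}$ has corank $\sum u(V)$, where $V$ runs through the critical constituents of $\V_\ell\Br(Z_{k^\s})\otimes\Ql$.}

\medskip

Illusie's formula for the corank over $\bar k$ is the same sum taken over {\em all} constituents.

The key input is the minimal slope theorem of Tsuzuki \cite{Ts} and D'Addezio \cite{DA23}. D'Addezio used it to prove that $A(k^\s)\{p\}$ is finite when $A$ has no factor of type IV \cite[Thm.~1.1.3]{DA23}, and that argument in degree 1 is the model for ours in degree 2. Related applications to local monodromy and Serre--Tate coordinates appear in \cite{DvH} and \cite{Ji}. We pass to $\ell$-adic cohomology using the companions of Abe--Esnault \cite{AE} and Kedlaya \cite{Ke2}.

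In Section \ref{cr} we express $\V_p\Br(Z_{k^\s})$ through the largest unit-root subobject of an $F$-isocrystal. Theorems C, A and B are proved in Sections \ref{la}, \ref{pr} and \ref{ab}, respectively. Section \ref{ex} treats Kummer surfaces and gives examples.

\section{Brauer classes and unit-root isocrystals}\label{cr}

Let $Z$ be as in Theorem C. Spread it out to a smooth projective scheme over a smooth connected affine $\F_p$-scheme $U={\rm Spec}(R)$ with function field $k$. Relative crystalline cohomology gives convergent $F$-isocrystals $\sE^j(Z)$ on $U$, compatible with base change. After shrinking $U$ we may assume that:
\begin{itemize}
\item $U$ is \'etale over an affine space;
\item each $\sE^j(Z)$ has constant Newton polygon;
\item each $\sE^j(Z)$ comes from an overconvergent $F$-isocrystal \cite{Amb}.
\end{itemize}
This is what `sufficiently small' means in the introduction. The functor from overconvergent to convergent $F$-isocrystals is fully faithful \cite[\S 5]{Ke1}, and we use the same letter for both objects. Put $\sE=\sE^2(Z)(1)$. Its Frobenius is $\Phi=F/p$.

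Choose a $p$-adically complete flat lift $\hat R$ of $R$ with a Frobenius lift $\sigma$. The ind-\'etale map $R\to k^\s$ lifts to a map $\hat R\to\Lambda$, where $\Lambda$ is a Cohen ring of $k^\s$ with commuting actions of $\sigma$ and $\Ga$. The lift $\sigma$ determines Frobenius-equivariant embeddings $\hat R\subset W(R^{\rm perf})$ and $\Lambda\subset W(\bar k)$. As $R$ is normal, we have $k^\s\cap R^{\rm perf}=R$. By successive approximation this gives
\begin{equation}\label{cap}
\Lambda\cap W(R^{\rm perf})=\hat R .
\end{equation}
If $S$ is one of these rings and $\sN$ is an $F$-isocrystal, then $\sN(S)$ denotes the value of $\sN$ on $S$. It is a finite projective $S[1/p]$-module.

We recall two facts, see \cite{Ka} and \cite[\S\S 3--4]{Ke1}. First, a convergent $F$-isocrystal with constant Newton polygon has a filtration with isoclinic graded pieces, in which the lower slopes form the subobjects. Second, $\sN\mapsto\VV(\sN)=\sN(W(\bar k))^{\Phi=1}$ is an equivalence from convergent unit-root $F$-isocrystals to continuous $\Q_p$-representations of $\pi_1(U)$. The elements of $\VV(\sN)$ lie in $\sN(\Lambda)$, are horizontal, and span it.

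Let $\sE^{\rm u}\subset\sE$ be the largest convergent unit-root subobject. Define
$$H=\sE(\Lambda)^{\nabla=0,\,\Phi=1}\ \subset\ \sE(W(\bar k))^{\Phi=1}=\big(\H^2_\cris(Z_{\bar k}/W(\bar k))\otimes\Q\big)^{F=p}.$$

\begin{prop}\label{unit}
We have $H=\VV(\sE^{\rm u})$.
\end{prop}
{\em Proof.} The inclusion $\VV(\sE^{\rm u})\subset H$ follows from the facts just recalled.

For the converse, let $\sE_{<0}\subset\sE_{\leq0}$ be the indicated steps of the slope filtration. The projection identifies $\sE(W(\bar k))^{\Phi=1}$ with $\VV(\sE_{\leq0}/\sE_{<0})$. The subspace $H$ is stable under $\Ga$, which surjects onto $\pi_1(U)$. So its image is $\VV(\sN)$ for a subobject $\sN\subset\sE_{\leq0}/\sE_{<0}$.

Over $W(\bar k)$ the inclusion of $\sN$ has a unique $\Phi$-equivariant lifting $s\colon\sN\to\sE_{\leq0}$. It sends $\VV(\sN)$ to $H$, so it is defined over $\Lambda[1/p]$ and is horizontal.

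Now choose any $\hat R[1/p]$-linear lifting $s_0$. The difference $s_0-s$ lies in the isocrystal $\Hom(\sN,\sE_{<0})$ over $\bar k$, whose slopes are negative. Hence $\Phi^{-n}(s_0)$ converges $p$-adically to $s$. Each $\Phi^{-n}(s_0)$ is defined over the closed subring $W(R^{\rm perf})[1/p]$, so the same holds for $s$. By (\ref{cap}), $s$ is defined over $\hat R[1/p]$. It is therefore a morphism of $F$-isocrystals on $U$. Its image lies in $\sE^{\rm u}$, which gives $H\subset\VV(\sE^{\rm u})$. \hfill$\Box$

\medskip

The next proof uses restriction to an ample curve. This device is due to Colliot-Th\'el\`ene and Skorobogatov \cite{CTS}, and Li and Qin \cite{LQ} applied it to crystalline cohomology over $k$.

\begin{prop}\label{abs}
The image of $(\H^2_\cris(Z_{k^\s}/\Z_p)\otimes\Q)^{F=p}$ in $\sE(W(\bar k))$ is $H$.
\end{prop}
{\em Proof.} Let $\Lambda^i$ be the $p$-completed divided power envelope of $\Lambda^{\otimes(i+1)}\to k^\s$. Since $k^\s$ has a finite $p$-basis, $\Lambda$ covers the final object of the crystalline topos of $k^\s$, and $\Lambda^i$ is a completed divided power polynomial algebra over $\Lambda$, see \cite[\S 1]{BM}. In particular, $\Lambda^i$ is flat over the discrete valuation ring $\Lambda$. Descent and crystalline base change give a first quadrant spectral sequence
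$$E_1^{ij}(Z)=\sE^j(Z)(\Lambda)\otimes_\Lambda\Lambda^i\ \Rightarrow\ \H^{i+j}_\cris(Z_{k^\s}/\Z_p)\otimes\Q .$$
It is functorial in $Z$ and compatible with $F$. The term $E_2^{ij}$ is an additive functor of $\sE^j(Z)$, and $E_2^{0j}$ is the space of horizontal sections. Thus $H=(E_2^{02})^{F=p}$. Write $h(Z)$ for the abutment in degree 2, and $h'(Z)$ for the kernel of the edge map $h(Z)\to E_2^{02}(Z)$. It suffices to show that the edge map has an $F$-equivariant section.

We may assume $\dim Z>0$. After a finite separable extension of $k$, choose a smooth, geometrically connected curve $C\subset Z$ that is an intersection of hyperplane sections, and a point $c\in C(k)$. For both $Z$ and $C$, the point $c$ splits off the bottom row of the spectral sequence. Hence all differentials with target in that row vanish, and $h'=E_2^{20}\oplus E_2^{11}$, compatibly with $F$ and with restriction from $Z$ to $C$.

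By the hard Lefschetz theorem at a closed point \cite{KM}, the cup product of $C$ is non-degenerate on $\sE^1(Z)$. So $\sE^1(Z)\to\sE^1(C)$ is a split injection of $F$-isocrystals. It follows that $E_2^{21}(Z)\to E_2^{21}(C)$ is injective, and that $h'(Z)\to h'(C)$ has an $F$-equivariant retraction.

The isocrystal $\sE^2(C)$ is trivialised by the Chern class $[c]$, which comes from $h(C)$. Therefore $d_2$ vanishes on $E_2^{02}(C)$, and there is an $F$-stable decomposition $h(C)=h'(C)\oplus E_2^{00}\cdot[c]$. By functoriality $d_2$ vanishes on $E_2^{02}(Z)$ too, so the edge map for $Z$ is surjective. Finally, the composition
$$h(Z)\to h(C)\to h'(C)\to h'(Z)$$
is an $F$-equivariant retraction onto the kernel of the edge map. \hfill$\Box$

\begin{cor}\label{br}
There is an exact sequence of $\Ga$-modules
$$0\to\NS(Z_{\bar k})\otimes\Q_p\to\VV(\sE^{\rm u})\to\V_p\Br(Z_{k^\s})\to0,$$
and $\Br(Z_{k^\s})\{p\}$ has corank $\dim\V_p\Br(Z_{k^\s})$.
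\end{cor}
{\em Proof.} Let $T$ be $Z_{k^\s}$ or $Z_{\bar k}$. Put $R\Ga(T,\Q_p(1))=(R\varprojlim R\Ga_{\rm fppf}(T,\mu_{p^n}))\otimes\Q$. This complex is naturally the fibre of $F-p$ acting on $R\Ga_\cris(T/\Z_p)\otimes\Q$, see \cite[Prop.~8.4]{BMS} and \cite[Thm.~7.3.5]{BL}. Hence $\H^2(T,\Q_p(1))$ surjects onto $(\H^2_\cris(T/\Z_p)\otimes\Q)^{F=p}$. By the Kummer sequence it also surjects onto $\V_p\Br(T)$. For $T=Z_{\bar k}$ the first map is an isomorphism, and the second has kernel $\NS(Z_{\bar k})\otimes\Q_p$ \cite[II.5]{Ill}.

By Proposition \ref{abs}, the image of $\H^2(Z_{k^\s},\Q_p(1))$ in $\H^2(Z_{\bar k},\Q_p(1))$ is $H$. It contains the divisor classes, because a power of any line bundle on $Z_{\bar k}$ is defined over $k^\s$. The kernel of $\Br(Z_{k^\s})\to\Br(Z_{\bar k})$ has finite exponent \cite[Cor.~2.3]{LQ}, so this map is injective on $\V_p$. The exact sequence now follows from Proposition \ref{unit}.

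For the last assertion, suppose that a $p$-group $D$ maps, with kernel of finite exponent, to a group of finite corank. Then $p^nD$ is cofinitely generated for large $n$, and divisible for still larger $n$. It is then a direct summand of $D$, so $D$ has corank $\dim\V_pD$. This applies here because $\Br(Z_{\bar k})\{p\}$ has finite corank \cite[Thm.~A.1]{Sk}. \hfill$\Box$

\section{Comparison with $\ell$-adic cohomology}\label{la}

We use three theorems on overconvergent $F$-isocrystals on $U$.

\smallskip

(a) {\em Minimal slope} \cite[Thm.~1.2.2]{DA23}. Let $\sN\neq0$ be a convergent subobject of an overconvergent $F$-isocrystal with constant Newton polygon. Let $\overline\sN$ be the smallest overconvergent subobject containing $\sN$. Then the slope filtrations of $\sN$ and $\overline\sN$ have the same first non-zero step.

\smallskip

(b) {\em Geometric semisimplicity} \cite[Thm.~4.3.1]{AC}, \cite[Cor.~3.5.2]{DA20}. A pure overconvergent $F$-isocrystal is semisimple as an overconvergent isocrystal without Frobenius.

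\smallskip

(c) {\em Companions} \cite[Thm.~4.2]{AE}, \cite{Ke2}. For each irreducible overconvergent $F$-isocrystal with coefficients in $\Qp$ there is an irreducible lisse Weil $\Ql$-sheaf with the same Frobenius characteristic polynomials, via $\iota$. (This is usually stated for determinants of finite order. A constant twist reduces to that case.)

\smallskip

Constituents of $F$-isocrystals are taken in the overconvergent category.

\begin{lem}\label{comp}
There is a bijection between the constituents of $\sE^j(Z)\otimes\Qp$ and those of $\H^j(Z_{k^\s},\Ql)$ that preserves Frobenius characteristic polynomials via $\iota$. The slopes of each constituent are the same at all closed points of $U$.
\end{lem}
{\em Proof.} By \cite{KM}, the direct sum of the companions of the constituents of $\sE^j(Z)\otimes\Qp$ has the same characteristic polynomials as $\H^j(Z_{k^\s},\Ql)$. By Chebotarev's theorem it is the semisimplification of the latter. A subquotient of $\sE^j(Z)\otimes\Qp$ inherits a filtration with isoclinic graded pieces, so its slopes are constant. \hfill$\Box$

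\medskip

Let $\sE^+\subset\sE$ be the largest overconvergent subobject all of whose slopes are non-negative.

\begin{prop}\label{plus}
{\rm (i)} $\sE^{\rm u}$ is the slope $0$ step of the slope filtration of $\sE^+$.

{\rm (ii)} Every constituent of $(\sE/\sE^+)\otimes\Qp$ has a negative slope.
\end{prop}
{\em Proof.} (i) The slope 0 step of $\sE^+$ is a unit-root subobject of $\sE$, so it lies in $\sE^{\rm u}$. Conversely, if $\sE^{\rm u}\neq0$, then by (a) the smallest slope of $\overline{\sE^{\rm u}}$ is 0. Hence $\sE^{\rm u}\subset\sE^+$.

(ii) The largest subobject of $\sE\otimes\Qp$ with non-negative slopes is stable under $\Gal(\Qp/\Q_p)$, so it equals $\sE^+\otimes\Qp$. Suppose that (ii) fails. In a composition series of $(\sE/\sE^+)\otimes\Qp$, take the first step whose quotient $\cal V$ has non-negative slopes. This gives a subobject $\cal B$ and an exact sequence
$$0\to{\cal A}\to{\cal B}\to{\cal V}\to0$$
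in which no constituent of $\cal A$ is isomorphic to $\cal V$.

Since $\sE$ is pure \cite{KM}, by (b) this sequence has a section $s$ in the category of isocrystals without Frobenius. The morphisms ${\cal V}\to{\cal A}$ in that category form a finite-dimensional $\Qp$-vector space. The linear map $\Phi-1$ is injective on this space, hence surjective. As $\Phi(s)-s$ lies in this space, we can correct $s$ to a $\Phi$-equivariant section. Then $\cal V$ is a subobject of $(\sE/\sE^+)\otimes\Qp$, which contradicts the maximality of $\sE^+\otimes\Qp$. \hfill$\Box$

\medskip

Together with Corollary \ref{br}, the following statement proves Theorem C.

\begin{theo}\label{gen}
The action of $\Ga$ on $\V_p\Br(Z_{k^\s})$ factors through $\pi_1(U)$. The eigenvalues of $\Fr_x$ on this space are the unit roots at $x$ of the critical constituents of $\V_\ell\Br(Z_{k^\s})\otimes\Ql$.
\end{theo}
{\em Proof.} The first assertion follows from Corollary \ref{br}. The eigenvalues of $\Fr_x$ on $\VV(\sE^{\rm u})$ are those of the linearised Frobenius on the fibre of $\sE^{\rm u}$ at $x$. By Proposition \ref{plus} and Lemma \ref{comp}, they are the unit roots of the critical constituents of $\H^2(Z_{k^\s},\Ql(1))$.

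Now compare the exact sequence of Corollary \ref{br} with
$$0\to\NS(Z_{\bar k})\otimes\Q_\ell\to\H^2(Z_{k^\s},\Q_\ell(1))\to\V_\ell\Br(Z_{k^\s})\to0.$$
The group $\Ga$ acts on $\NS(Z_{\bar k})\otimes\Q$ through a finite quotient. So the constituents coming from the N\'eron--Severi group have all slopes 0, and they contribute the same eigenvalues on both sides. Cancelling these gives the result. \hfill$\Box$

\medskip

Although the notion of a critical constituent depends on $\iota$, we are free to vary $\iota$. The following argument is well known, cf.~\cite{Ko}.

\begin{lem}\label{kron}
If a constituent $V$ of $\H^2(Z_{k^\s},\Ql(1))$ has non-negative slopes for every $\iota$, then $\Ga$ acts on $V$ with finite image.
\end{lem}
{\em Proof.} By the Weil conjectures, the eigenvalues of the $\Fr_x$ are algebraic numbers of bounded degree, integral away from $p$, with all complex absolute values equal to 1. By hypothesis they are also integral at every place above $p$. Hence they are roots of unity of bounded order. By Chebotarev's theorem, only finitely many eigenvalues occur in the Zariski closure of the image of $\Ga$. This closure is reductive because $V$ is irreducible, so it is finite. \hfill$\Box$

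\begin{cor}
If the representation $\V_\ell\Br(Z_{k^\s})$ is absolutely irreducible and has infinite image, then $\Br(Z_{k^\s})\{p\}$ has finite exponent.
\end{cor}
{\em Proof.} The characteristic polynomials of the $\Fr_x$ have rational coefficients, so the slopes do not depend on $\iota$. By Lemma \ref{kron} one of them is negative. \hfill$\Box$

\section{Brauer group of the product}\label{pr}

Fix a finite Galois extension $k_1/k$ over which $X$ and $Y$ have rational points and all homomorphisms $A\to B^\vee$ are defined. We recall what is needed from \cite[Thm.~1.3, Cor.~1.4 and the proof of Thm.~2.1]{Sk}. These statements hold over arbitrary fields.

For a prime power $n$, let ${\cal H}_n$ be the affine $k_1$-group scheme of finite type that parametrises homomorphisms from the Cartier dual of ${\bf Pic}_X[n]$ to ${\bf Pic}_Y[n]$. Chern classes give a subgroup $\Sigma_n\subset{\cal H}_n(k_1)$ isomorphic to $\Hom_{k_1}(A,B^\vee)/n$. For every field $L\supset k_1$ there is an isomorphism
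\begin{equation}\label{fin}
Q(L)[n]\cong{\cal H}_n(L)/\Sigma_n
\end{equation}
and an exact sequence
\begin{equation}\label{tate}
0\to\Hom_{k_1}(A,B^\vee)\otimes\Z_p\to\Hom_L(A[p^\infty],B^\vee[p^\infty])\to T_pQ(L)\to0.
\end{equation}
Both are functorial in $L$, and (\ref{tate}) also holds with $\ell$ in place of $p$. By (\ref{fin}), the map $Q(L)\to Q(L')$ is injective whenever $k_1\subset L\subset L'$. For an arbitrary extension $L/k$, restriction and corestriction show that the kernel and cokernel of
\begin{equation}\label{res}
Q(L)\to Q(Lk_1)^{\Gal(Lk_1/L)}
\end{equation}
are annihilated by $[k_1:k]$.

We also use the theorem of Tate, Zarhin and Mori, see \cite[Ch.~XII]{MB}. It says that for abelian varieties over a finitely generated field of characteristic $p$, the rational $\ell$-adic Tate modules are semisimple, and the Galois-equivariant maps between them are spanned by homomorphisms.

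\begin{prop}\label{rho}
The representation $\rho=\V_pQ(k^\s)$ is semisimple. The eigenvalues of $\Fr_x$ on $\rho$ are the unit roots at $x$ of the constituents $V_1,\ldots,V_m$ of Theorem A.
\end{prop}
{\em Proof.} The sequence of $\Ga$-modules
$$0\to\Br(X_{k^\s})\oplus\Br(Y_{k^\s})\to\Br((X\times Y)_{k^\s})\to Q(k^\s)\to0$$
is split exact as a sequence of abelian groups. Apply Theorem \ref{gen} to $X$, $Y$ and $X\times Y$. It shows that the eigenvalues on $\rho$ are the unit roots of the critical constituents of
$$\V_\ell Q(k^\s)\otimes\Ql=\big(\H^1(X_{k^\s},\Ql)\otimes\H^1(Y_{k^\s},\Ql)(1)\big)\big/\big(\Hom_{k^\s}(A,B^\vee)\otimes\Ql\big).$$
By the theorem of Tate, Zarhin and Mori, the denominator is the sum of all constituents with finite image. This proves the second assertion.

By Dieudonn\'e theory, $\Hom_{\bar k}(A[p^\infty],B^\vee[p^\infty])\otimes\Q$ is the representation attached to the slope 0 part of ${\rm gr}\,\sE^1(A)\otimes{\rm gr}\,\sE^1(B)(1)$, where gr refers to the slope filtration. Both tensor factors are semisimple \cite[Thm.~1.1.2]{DA23}, so this representation is semisimple. By (\ref{tate}), $\rho$ is a subquotient of it as a representation of the open normal subgroup $\Ga_{k_1}$. Hence $\rho$ is semisimple. \hfill$\Box$

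\medskip

\noindent{\em Proof of Theorem A.} (i) Proposition \ref{rho} provides $\rho$, and Chebotarev's theorem shows that it is unique. In view of (\ref{res}) it is enough to treat fields $L\supset k_1$. Then $Q(L)\{p\}$ embeds in $Q(\bar L)\{p\}$, which has finite corank by \cite[Thm.~A.1]{Sk}. As in the proof of Corollary \ref{br}, it follows that $Q(L)\{p\}$ has corank $\dim\V_pQ(L)$.

Homomorphisms of $p$-divisible groups do not change under extension of algebraically closed fields. So every homomorphism $A[p^\infty]\to B^\vee[p^\infty]$ over $L$ is also defined over $\bar k\subset\bar L$. It is therefore defined over $L\cap\bar k$, which equals $L\cap k^\s$ because $L/k$ is separable. By Galois descent,
$$\Hom_L(A[p^\infty],B^\vee[p^\infty])=\Hom_{k^\s}(A[p^\infty],B^\vee[p^\infty])^{\Ga_L}.$$
After tensoring with $\Q$, the sequence (\ref{tate}) for $k^\s$ splits $\Ga_{k_1}$-equivariantly, since its middle term is semisimple by the proof of Proposition \ref{rho}. Taking $\Ga_L$-invariants gives $\V_pQ(L)=\rho^{\Ga_L}$.

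(ii) The group $Q(k^\s)$ is the direct limit of the groups $Q(L)$ over the finite separable extensions $L/k$. If $m>0$, then $Q(k^\s)\{p\}$ contains $\Q_p/\Z_p$, so the exponents of the groups $Q(L)\{p\}$ are unbounded.

Suppose that $m=0$. By (i), some $p^e$ annihilates $Q(k^\s)\{p\}$. Let $n$ be a power of $p$. By (\ref{fin}), the closed subscheme $[p^e]^{-1}(\Sigma_n)\subset{\cal H}_n$ contains all $k^\s$-points of ${\cal H}_n$. If $L/k_1$ is separable, then any $L$-point of ${\cal H}_n$ factors through a geometrically reduced $k_1$-variety, and $k^\s$-points are dense in such a variety. So this $L$-point lies in $[p^e]^{-1}(\Sigma_n)$. Thus $p^e$ annihilates $Q(L)\{p\}$. By (\ref{res}), $[k_1:k]p^e$ annihilates $Q(L)\{p\}$ for every separable $L/k$. \hfill$\Box$

\begin{rem}{\rm
The computation of the corank uses only that $L\cap\bar k$ is separable over $k$. If $k$ is a global function field and $L/k$ is any extension, then $L\cap\bar k$ is either perfect or separable over some $k^{1/p^e}$. In the second case the formula of Theorem A (i) applies with $k^{1/p^e}$ as the ground field. In the first case the same proof gives $\V_pQ(L)=(\V_pQ(\bar k))^{\Ga_L}$. So for global function fields the corank is determined over every extension. We have no such description for arbitrary inseparable extensions in higher transcendence degree.}
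\end{rem}

\section{Abelian varieties}\label{ab}

Let $r$ be the corank of $Q(k^\s)\{p\}$. To compute $r$ we may replace $k$ by a finite separable extension, and we may assume that $A$ and $B$ are non-zero. Write $\H^1(A)=\H^1(A_{k^\s},\Ql)\cong\H^1(X_{k^\s},\Ql)$, and similarly for other abelian varieties. We arrange that the Zariski closure $G$ of the image of $\Ga$ in ${\rm GL}(\H^1(A\times B))$ is connected. Then $G$ is reductive, and all endomorphisms of $A\times B$ are defined over $k$.

If $A'$ is a simple factor of $A\times B$, then the isotypic components of $\H^1(A')$ are the eigenspaces of the centre of $\End(A')\otimes\Q$. If $A'$ is not of type IV, the Rosati involution is trivial on this centre. The Weil pairing then gives
\begin{equation}\label{dual}
M\cong M^\vee(-1)\quad\text{for every constituent $M$ of $\H^1(A')$.}
\end{equation}

Take $U$ sufficiently small for $(A\times B)^2$ as well. Each simple factor $\g$ of $\Lie\,G$ is a constituent of $\H^1(A\times B)^{\otimes2}(1)$, so Lemmas \ref{comp} and \ref{kron} apply to it. Fix a closed point $x\in U$, and a maximal torus of $G$ containing the semisimple element $\Fr_x$. The rational {\em Newton cocharacter} $\nu$ of this torus is defined by
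$$\langle\chi,\nu\rangle=v_p(\iota\chi(\Fr_x))/v_p(q_x)$$
for all characters $\chi$. The slopes of a representation of $G$ are the weights of $\nu$ on it. Choose positive roots so that $\nu$ is dominant, and let $\nu_\g$ be the component of $\nu$ in $\g$.

\begin{prop}\label{noIV}
Assume that $A\times B$ has no simple factor of type IV. Let $\mathfrak n$ be the sum of the simple factors $\g$ with $\nu_\g\neq0$. Then
$$r=\dim\big(\H^1(A)\otimes\H^1(B)\big)^{\mathfrak n}-{\rm rk}\,\Hom(A,B^\vee).$$
When $X=Y$, we have $r=0$ if and only if $\nu_\g\neq0$ for every $\g$.
\end{prop}
{\em Proof.} By (\ref{dual}), the connected centre of $G$ acts trivially on $\H^1(A)\otimes\H^1(B)(1)$. So the slopes of each constituent $V$ add up to 0. Thus $V$ is critical if and only if all its slopes vanish, that is, if and only if $\mathfrak n$ acts trivially on $V$. The formula now follows from Theorem A. If $\mathfrak n$ is the whole derived algebra, then its invariants are the $G$-invariants, so $r=0$. If $X=Y$ and $\nu_\g=0$, then $\g$ is a critical constituent with infinite image. \hfill$\Box$

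\medskip

To exploit degeneration we need Deligne's integrality theorem \cite[\S 5]{De} for a single $p$-adic valuation. We include the short proof.

\begin{lem}\label{int}
Let $\cal F$ be a lisse $\Ql$-sheaf on a smooth affine curve $S$ over a finite field. Assume that its slopes at all closed points are at least $a\in\Q$. Then at every point at infinity the Frobenius slopes on the inertia invariants of $\cal F$ are at least $a$.
\end{lem}
{\em Proof.} After a twist by a constant Weil sheaf we may assume that $a=0$. Then the $L$-series of $\cal F$ has $\iota$-integral coefficients. Consider the geometric cohomology groups of $\cal F$. The group $\H^0$ comes from a subsheaf of $\cal F$, and $\H^2_c$ from a quotient of ${\cal F}(-1)$. So the Frobenius eigenvalues on both are $\iota$-integral. By the trace formula the same holds for $\H^1_c$. The lemma follows from the exact sequence $\H^0\to\bigoplus_y{\cal F}^{I_y}\to\H^1_c$, where $y$ runs through the geometric points at infinity. \hfill$\Box$

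\medskip

Let $w(V)$ be the difference between the largest and smallest slopes of $V$. If $V$ is irreducible, then $w(V)$ is a sum of contributions from the simple factors $\g$. Let $\lambda$ be the highest weight of $V$ for $\g$, let $\theta$ be the highest root of $\g$, and let $*=-w_0$ be the opposition involution. Since the reflection of $\lambda$ in $\theta$ is again a weight, the contribution of $\g$ satisfies
\begin{equation}\label{width}
\langle\lambda+\lambda^*,\nu_\g\rangle\ \geq\ \langle\lambda,\theta^\vee\rangle\,\langle\theta,\nu_\g\rangle .
\end{equation}
Here $\langle\lambda,\theta^\vee\rangle\geq1$ unless $\lambda=0$.

\begin{lem}\label{one}
Let $A'$ be a simple factor of $A\times B$ that degenerates, and let $M$ be a constituent of $\H^1(A')$.

{\rm (i)} Exactly one simple factor $\g$ acts non-trivially on $M$. For every $\iota$ we have $\langle\theta,\nu_\g\rangle=1$, and the extreme slopes of $M$ are $0$ and $1$.

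{\rm (ii)} If $A'$ degenerates totally or is not of type IV, then the average slope of $M$ is $1/2$.
\end{lem}
{\em Proof.} We first restrict to a curve. By Zarhin's trick, $(A'\times A'^\vee)^4$ defines, after shrinking $U$, a morphism from $U$ to the minimal compactification ${\cal A}^*$ of a Siegel moduli space. The strata of ${\cal A}^*$ record the toric rank \cite[V.2]{FC}. Let $\overline U$ be a projective compactification of $U$. By hypothesis, the closure of the graph in $\overline U\times{\cal A}^*$ has a closed point over the boundary of ${\cal A}^*$. Take an irreducible curve in this closure that passes through this point and meets the graph. After normalising and passing to a finite cover, we obtain a smooth affine curve $S\to U$ and a point $y$ at infinity where $A\times B$ is semistable and $A'$ has positive toric rank. If $A'$ degenerates totally, we can arrange that its reduction at $y$ is purely toric.

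(i) Let $N\in\Lie\,G$ be the logarithm of monodromy at $y$. It is nilpotent, so it lies in the derived algebra. Its image on the rational Tate module of $A'$ is the rational Tate module of the toric part of the reduction. The rational cocharacter space of this torus is a non-zero vector space over the centre of $\End(A')\otimes\Q$. Hence $N$ is non-zero on each isotypic component of $\H^1(A')$, and so on $M$.

Choose a simple factor $\g$ such that the component $N_\g$ is non-zero on $M$. The decomposition group at $y$ acts on $N$, and therefore on $N_\g$, through the cyclotomic character. Thus $N_\g\in\g$ is an inertia-invariant vector of slope $-1$. By Lemma \ref{int}, the smallest slope $-\langle\theta,\nu_\g\rangle$ of $\g$ is at most $-1$.

On the other hand, the slopes of $M$ lie in $[0,1]$. So (\ref{width}) forces $\langle\theta,\nu_\g\rangle=1$ and $w(M)=1$. It also forces $\nu_{\g'}=0$ for any other simple factor $\g'$ acting non-trivially on $M$. All of this holds for every $\iota$. By Lemma \ref{kron}, $\Ga$ would then act on $\g'$ with finite image, which is impossible. So there is no such $\g'$.

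(ii) If $A'$ is not of type IV, use (\ref{dual}). Suppose that the reduction at $y$ is purely toric. Then ${\rm Ker}\,N={\rm Im}\,N$ on $\H^1(A')$, and hence on its direct summand $M$. Frobenius at $y$ has slope 0 on this subspace and slope 1 on the quotient. So $\det M$ is unramified at $y$ and has slope $\frac12\dim M$ there. Lemma \ref{int}, applied to $\det M$ and its inverse, shows that this is also its slope on $S$. \hfill$\Box$

\medskip

Call a simple factor $\g$ {\em special} if $\g={\mathfrak{sl}}(P)$ with $n=\dim P\geq3$, and the eigenvalues of $\nu_\g$ on $P$ satisfy
$$\nu_1=\dots=\nu_{n-1}=\nu_n+1.$$
This condition distinguishes $P$ from its dual.

\begin{theo}\label{deg}
Assume that every simple factor of $A\times B$ degenerates. Then every one-dimensional constituent of $\H^1(A)\otimes\H^1(B)(1)$ is trivial, and
$$r=\sum\binom{n-1}{a+b-1}.$$
The sum is over the pairs of constituents $M$ of $\H^1(A)$ and $M'$ of $\H^1(B)$ on which one and the same special factor ${\mathfrak{sl}}(P)$ acts as $\wedge^aP$ and $\wedge^bP$, where $a,b\geq1$ and $a+b<n=\dim P$.
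\end{theo}
{\em Proof.} Let $M$ and $M'$ be arbitrary constituents of $\H^1(A)$ and $\H^1(B)$, and let $V$ be a constituent of $M\otimes M'(1)$. By Lemma \ref{one}, the extreme slopes of $M\otimes M'(1)$ are $-1$ and $1$. If different simple factors act on $M$ and $M'$, then $V=M\otimes M'(1)$, which is neither critical nor one-dimensional. So assume that the same factor $\g$ acts on both.

If $\dim V=1$, then $M'\cong M^\vee(-1)\otimes V$. Comparing extreme slopes, we see that $V$ has slope 0 for every $\iota$. By Lemma \ref{kron} and the connectedness of $G$, the representation $V$ is trivial.

Now let $V$ be critical with $\dim V>1$. Then $w(V)\geq1$ by (\ref{width}), so the extreme slopes of $V$ are 0 and 1. Let $\lambda,\lambda',\mu$ be the highest weights of $M,M',V$ for $\g$. By (\ref{width}), each $\xi\in\{\lambda,\lambda',\mu\}$ satisfies
\begin{equation}\label{lev}
\langle\xi,\theta^\vee\rangle=1,\qquad\langle\xi+\xi^*-\theta,\nu_\g\rangle=0.
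\end{equation}
Put $\gamma=\lambda+\lambda'-\mu$. Comparing the largest slopes of $V$ and $M\otimes M'(1)$, and then the smallest, we get
\begin{equation}\label{gam}
\langle\gamma,\nu_\g\rangle=0,\qquad\langle\gamma,\nu_\g^*\rangle=1.
\end{equation}
In particular $\nu_\g\neq\nu_\g^*$. So $\g$ has type $E_6$, or $D_n$ with $n\geq5$ odd, or $A_{n-1}$ with $n\geq3$. We use Bourbaki's numbering.

In type $E_6$ the first condition in (\ref{lev}) gives $\xi\in\{\varpi_1,\varpi_6\}$. Then $\xi+\xi^*-\theta=\alpha_1+\alpha_3+\alpha_4+\alpha_5+\alpha_6$. By the second condition, these five simple roots vanish on $\nu_\g$. Hence $\nu_\g=\nu_\g^*$, a contradiction.

In type $D_n$ each of $M,M',V$ is the vector representation or a half-spin representation. The vector representation does not occur in its own tensor square, so one of the three is half-spin. For its highest weight we have $\xi+\xi^*-\theta=\varepsilon_3+\dots+\varepsilon_{n-1}$. As $\nu_\g$ is dominant, (\ref{lev}) shows that its last $n-2$ coordinates vanish. Again $\nu_\g=\nu_\g^*$, a contradiction.

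Thus $\g={\mathfrak{sl}}(P)$ with $n=\dim P\geq3$, and $M$, $M'$, $V$ are exterior powers of $P$. Write $M=\wedge^aP$ and $M'=\wedge^bP$. By Pieri's rule $a+b\neq n$. Replacing $P$ by its dual if necessary, we have $a+b<n$ and $V=\wedge^{a+b}P$, which occurs in $M\otimes M'$ exactly once.

Let $\nu_1\geq\dots\geq\nu_n$ be the eigenvalues of $\nu_\g$ on $P$, so that $\nu_1-\nu_n=1$. The first equation in (\ref{gam}) reads $\sum_{i=1}^b(\nu_i-\nu_{a+i})=0$, and so $\nu_1=\nu_2$. If $a=b=1$, the second equation in (\ref{gam}) reads $\nu_{n-1}-\nu_n=1$. Otherwise $a$ or $b$ lies between 2 and $n-2$, and then $w(M)=w(M')=1$ gives $\nu_2=\nu_{n-1}$. In both cases $\g$ is special.

Conversely, suppose that $\g$ is special and $a+b<n$. For the constituent $V=\wedge^{a+b}P$ we have $\langle\gamma,\nu_\g\rangle=0$, so its largest slope is 1. The weight vectors that involve the last basis vector of $P$ have slope 0, and the others have slope 1. Hence $V$ is critical, has infinite image, and $u(V)=\binom{n-1}{a+b-1}$. The formula follows from Theorem A. \hfill$\Box$

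\medskip

\noindent{\em Proof of Theorem B.} (i) If a special factor acts on $M$ as $\wedge^aP$, then the average slope of $M$ is $1-a/n$. Lemma \ref{one} (ii) gives $a=n/2$, and likewise $b=n/2$. So the sum in Theorem \ref{deg} is empty, and Theorem A (ii) applies.

(ii) By (i), only the prime-to-$p$ part remains. We use two results about a smooth proper family over a smooth connected $\overline\F_p$-variety.
\begin{itemize}
\item After passing to a finite \'etale cover of the base, the image of its fundamental group on the $\F_\ell$-cohomology of a fibre is a perfect group for all large $\ell$ \cite{CT}.
\item For all large $\ell$, the invariants of the fundamental group in $\F_\ell$-cohomology are the reductions of its invariants in $\Z_\ell$-cohomology \cite{CHT}.
\end{itemize}
Enlarge the field $k_1$ of Section \ref{pr} so that over $k_1$ the group $G$ is connected and the first statement holds for $A\times B$ without a further cover. Let $K$ be the compositum of $k_1$ and the maximal pro-$p$ extension of the maximal abelian extension of $k$. Then $K$ contains $\overline\F_p$, and the closed commutator subgroup of $\Gal(K/k_1)$ is pro-$p$. By (\ref{fin}) and (\ref{res}), it suffices to show that the prime-to-$p$ part of $Q(K)$ is finite.

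Let $\ell\neq p$ be any prime. The quotient of the $\ell$-adic image of $\Ga_{k_1}$ by that of $\Ga_K$ is an $\ell$-adic Lie group with finite commutator subgroup. So the Zariski closure of the image of $\Ga_K$ contains the derived group of $G$. By the first assertion of Theorem \ref{deg}, the $\Ga_K$-invariants in $\H^1(A)\otimes\H^1(B)(1)$ are $G$-invariant. They are therefore spanned by $\Hom_{k_1}(A,B^\vee)$, and so are the invariants of the geometric fundamental group. By (\ref{tate}) we get $\V_\ell Q(K)=0$. Since $Q(K)[\ell]$ is finite, so is $Q(K)\{\ell\}$.

For large $\ell$ we have ${\cal H}_\ell=\Hom(A[\ell],B^\vee[\ell])$. The geometric monodromy group modulo $\ell$ is perfect, and $\Gal(K/k_1\overline\F_p)$ is pro-solvable. So $\Ga_K$ surjects onto this monodromy group. By the second result above, the dimension of ${\cal H}_\ell(K)$ equals the rank of $\Hom_{k_1}(A,B^\vee)$. Now (\ref{fin}) gives $Q(K)[\ell]=0$. \hfill$\Box$

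\section{Kummer surfaces and examples}\label{ex}

For the varieties below, the boundedness of $p$-primary torsion in \cite[Thm.~1.1]{DA24} and \cite[Cor.~4.3]{Sk} holds without passing to $\Ga$-invariants.

\begin{cor}
Let $A$ be an abelian variety over $k$ whose simple factors over $k^\s$ satisfy the hypotheses of Theorem B. Then $\Br(A_{k^\s})\{p\}$ has finite exponent. If $\dim A=2$ and $p\neq2$, the same holds for the Kummer surface of $A$.
\end{cor}
{\em Proof.} The constituents of $\V_\ell\Br(A_{k^\s})\otimes\Ql$ are constituents of $\H^1(A)^{\otimes2}(1)$ with infinite image. By Theorems A and B for $X=Y=A$, none of them is critical. The Kummer surface has the same $\Ga$-module $\V_\ell\Br$ \cite[Prop.~4.1]{Sk}. Apply Theorem C. \hfill$\Box$

\medskip

\noindent{\bf Example 1}. Let $X$ and $Y$ be elliptic curves. If neither is isotrivial, then both $j$-invariants have poles and Theorem B applies. Suppose instead that $X$ is non-isotrivial and $Y$ is constant and ordinary. Then $\H^1(X)\otimes\H^1(Y)(1)$ has two constituents, with slopes $(-1,0)$ and $(0,1)$. So the corank of the $p$-primary part of $Q$ is 0 over $k$, 1 over $k^\s$, and 2 over $\bar k$.

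\medskip

\noindent{\bf Example 2}. Let $p$ be odd and unramified in an imaginary quadratic field $E$. Let $X=Y=A$ be the generic abelian threefold on a component of the Picard modular surface for $E$ in characteristic $p$. The smooth compactification of this surface \cite{La} shows that $A$ degenerates at the cusps, and that its geometric monodromy is Zariski dense in ${\rm SL}_3$, as in characteristic 0. We have $\H^1(A)=M\oplus M^\vee(-1)$ with $\dim M=3$, and the generic Newton polygon is given by \cite{We}.

If $p$ is inert in $E$, then $M$ has slopes $(0,\frac12,1)$, and Theorem \ref{deg} gives $r=0$. If $p$ splits, we can choose $M$ with slopes $(0,1,1)$. Then ${\mathfrak{sl}}(M)$ is special and $r=\binom21=2$. So the condition on factors of type IV cannot be removed from Theorem B.

\medskip

\noindent{\bf Example 3}. Let $p={\mathfrak p}{\mathfrak p}'$ split in a real quadratic field $E$. On the Hilbert modular surface for $E$ in characteristic $p$, the locus where the $\mathfrak p$-divisible group is supersingular is a curve. The $\mathfrak p'$-divisible group is generically ordinary on it \cite{GO}. Let $X=Y=A$ be the abelian surface over the function field of a component of this curve.

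As $A$ has $p$-rank 1, its geometric endomorphism algebra is a field containing $E$. It is not a quartic CM field. Otherwise $A$ would be geometrically isogenous to a constant surface of $p$-rank 1. The finite subgroup schemes of such a surface do not move in families, so $A$ would be isotrivial. Thus this algebra is $E$, and $A$ is of type I.

We have $\H^1(A)=M_1\oplus M_2$ with slopes $(\frac12,\frac12)$ and $(0,1)$. The derived algebra of $\Lie\,G$ is ${\mathfrak{sl}}(M_1)\oplus{\mathfrak{sl}}(M_2)$, and $\nu$ is trivial on the first summand. Proposition \ref{noIV} gives $r=5-2=3$. So the degeneration hypothesis of Theorem B cannot be weakened to the absence of isotrivial isogeny factors.

\end{document}
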